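# Schrödinger bridges and Langevin diffusions: a short proof by parity in time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agarwal, Harchaoui, Mulcahy and Pal bounded the symmetrized relative entropy between a same-marginal Schrödinger bridge and a stationary Langevin diffusion in terms of Fisher information, and deduced that it is $o(\varepsilon^2)$. We give a short proof, based on splitting the drift of the bridge into its even and odd parts in time. The proof works on path space, halves the constant, and improves the rate to $O(\varepsilon^3)$ with no extra hypothesis. We also give a direct proof, under weaker hypotheses, that their iterated scheme converges to the heat flow.

## 1. Introduction

### Setting

Write $\sigma(f)=\int f\,d\sigma$, and let $p_t$ be the density of $N(0,t\,\mathrm{Id})$ on $\mathbb R^d$. Let $H$ denote relative entropy, and put
$$J(\sigma,\tau)=H(\sigma|\tau)+H(\tau|\sigma),\qquad I(\sigma)=\sigma(|\nabla\log\sigma|^2).$$

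Throughout, $\varepsilon>0$ and $\rho$ is a probability density with finite second moment and finite entropy. The *Schrödinger bridge* $\pi$ is the coupling of $\rho$ with itself that has least entropy relative to $\rho(x)p_\varepsilon(y-x)$. Joining its endpoints by a Brownian bridge gives a law $P$ on $C([0,\varepsilon];\mathbb R^d)$. Its time marginals $\rho_t$ form the entropic interpolation. The measure called $\rho^\varepsilon_s$ in [1] is our $\rho_{\varepsilon s}$.

We use two hypotheses.

- **(H1)** $\rho=e^{-g}$, where $g\in C^3(\mathbb R^d)$ tends to infinity at infinity, $I(\rho)<\infty$, and $U:=\frac18|\nabla g|^2-\frac14\Delta g$ is bounded below.
- **(H2)** For some $C>0$ and $n\ge1$, we have $|\nabla U(x)|^2\le C(1+|x|^n)$ and $\rho(|x|^n)<\infty$.

Under (H1), let $Q$ be the law on $[0,\varepsilon]$ of the stationary Langevin diffusion
$$dX_t=-\tfrac12\nabla g(X_t)\,dt+dB_t,\qquad X_0\sim\rho,$$
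and let $\ell$ be the law of its endpoints. Define
$$D=I(\rho)-\frac1\varepsilon\int_0^\varepsilon I(\rho_t)\,dt,\qquad G=\frac1\varepsilon\int_0^\varepsilon\rho_t(|\nabla U|^2)\,dt .$$

### Previous results

The main theorem of [1], on which its other results rest, is the following.

> **[1, Theorem 1].** If (H1) holds and $\rho$ is subexponential, then $J(\pi,\ell)\le\frac12\varepsilon^2\sqrt{DG}$ for every $\varepsilon>0$. If (H2) also holds, then $J(\pi,\ell)=o(\varepsilon^2)$.

The theorem reappears in [2], whose authors note that quantitative bounds on its right side would be desirable. Mulcahy and Pal extend it to manifolds in [3], again with rate $o(\varepsilon^2)$. Their recent paper [4] on unequal marginals quotes the same rate. I know of no simpler proof than the one in [1, 2].

The principal application, [1, Theorem 4], concerns a scheme motivated by Sander, Ablin, Blondel and Peyré [5]. Let $\mathcal B_\rho(x)=E_\pi[Y\mid X=x]$, and iterate
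$$\nu_{k+1}=(2\,\mathrm{id}-\mathcal B_{\nu_k})_\#\nu_k. \tag{1}$$
Under three groups of uniform hypotheses on the iterates, [1] shows that (1) converges to the heat flow.

### What is new

**Theorem A.** *Assume (H1). For every $\varepsilon>0$,*
$$J(\pi,\ell)\le J(P,Q)\le\tfrac14\varepsilon^2\sqrt{DG},\qquad 0\le D\le4\varepsilon^2G .$$
*In particular $J(\pi,\ell)\le\frac12\varepsilon^3G$, which is $O(\varepsilon^3)$ under (H2).*

This contains both assertions of [1, Theorem 1].

Call a density *regular* if it is positive and $C^1$, with finite second moment, entropy and Fisher information.

**Theorem B.** *Fix $T>0$ and a density $\nu_0$ with finite second moment and entropy. Suppose that for small $\varepsilon$ the iterates $\nu_k$ of (1), $1\le k\le T/\varepsilon$, are regular, and that*
$$\eta:=\varepsilon\max_{1\le k\le T/\varepsilon}I(\nu_k)\longrightarrow0\qquad(\varepsilon\to0).$$
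*Then $\sup_{0\le t\le T}\mathbb W_2(\nu_{\lfloor t/\varepsilon\rfloor},\,\nu_0*p_t)\to0$, where $\mathbb W_2$ is the Wasserstein distance.*

This contains [1, Theorem 4]. Hypothesis (3) of that theorem makes the iterates regular and gives $\nu_k(\|\nabla^2\log\nu_k\|_{HS}^2)\le M$. Integration by parts then gives $I(\nu_k)=-\nu_k(\Delta\log\nu_k)\le\sqrt{dM}$. Its other hypotheses are not needed. Like the original, Theorem B is conditional on a property of the iterates.

The table shows where the proofs become simpler.

| Used in [1] | Replacement here |
|---|---|
| A Brownian-bridge functional, estimated separately under $\pi$ and $\ell$ | The exact identity (7) |
| The entropic Benamou–Brenier theorem and the continuity equation for $\rho_t$ | Itô's formula and orthogonality of even and odd functions |
| Zero-noise convergence of bridges and lower semicontinuity of Fisher information, to show $D\to0$ | The inequality $\varepsilon D/8\le J(P,Q)$, which makes the estimate bound itself |
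| For the heat flow: Theorem 1, a Talagrand inequality, a semigroup estimate and an intermediate Euler scheme | A recursion for characteristic functions |

No result of [1–4] is used.

**Credit.** The cancellation of potentials in a symmetrized entropy, and the pairing of a velocity with $\nabla U$ by Cauchy–Schwarz, come from [1]. Identity (6) is Csiszár's Pythagorean identity [6], a version of which is also used in [4]. The odd and even parts of the drift are Nelson's current and osmotic velocities [7]. The same decomposition underlies the entropic Benamou–Brenier theorem [8, 9]. For equal marginals, the part we need takes one line.

## 2. Standard facts

Let $X_t$ be the coordinate process, and let $W$ be the law of Brownian motion on $[0,\varepsilon]$ started from $\rho$. We use three standard facts, all of which are also used in [1].

**The product form of the bridge.** There is a function $a\ge0$ with $\log a\in L^1(\rho)$ such that
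$$\pi(x,y)=a(x)\,p_\varepsilon(y-x)\,a(y). \tag{2}$$
This is the existence of integrable Schrödinger potentials for an integrable cost [10, Theorem 4.2]. The two potentials can be taken equal because they are unique up to a constant.

Put $a_t=p_t*a$, so that $\rho=a\,a_\varepsilon$. Suppose $\rho>0$. Then $a_\varepsilon$ is finite almost everywhere. It is a Gaussian times a Laplace transform, whose domain is convex, so it is finite everywhere. Hence $a_t$ is finite, positive and smooth for $0<t\le\varepsilon$.

By the definition of $P$, we have $dP/dW=a(X_0)a(X_\varepsilon)/\rho(X_0)$. The density process is $a_{\varepsilon-t}(X_t)/a_\varepsilon(X_0)$, so $P$ is a Doob transform of $W$. Its marginals and its drift are
$$\rho_t=a_t\,a_{\varepsilon-t},\qquad b_t=\nabla\log a_{\varepsilon-t}\qquad(0<t<\varepsilon). \tag{3}$$

**The density of the Langevin diffusion.** Under (H1) the diffusion does not explode and has invariant law $\rho$. The Girsanov and Itô formulas give
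$$\log\frac{dQ}{dW}=\frac{g(X_0)-g(X_\varepsilon)}2-\int_0^\varepsilon U(X_t)\,dt . \tag{4}$$
See [11, Theorem 2.2.19 and Lemma 2.2.21].

**The entropy of a change of drift** (see [12]). Under (H1), the laws $W,P,Q$ are equivalent and share their initial law. If $R,R'$ are two of them, with drifts $u,u'$, then
$$2H(R|R')=E_R\int_0^\varepsilon|u_t-u'_t|^2(X_t)\,dt\in[0,\infty]. \tag{5}$$
Indeed, Girsanov's theorem gives $\log(dR/dR')=M_\varepsilon+\frac12\langle M\rangle_\varepsilon$. Here $M$ is a continuous $R$-local martingale started at $0$, and $\langle M\rangle_\varepsilon$ is the time integral in (5). If $E_R\langle M\rangle_\varepsilon<\infty$, then $E_RM_\varepsilon=0$. Otherwise, stop when $\langle M\rangle$ reaches $m$. Data processing gives $2H(R|R')\ge E_R[\langle M\rangle_\varepsilon\wedge m]\to\infty$.

## 3. Proof of Theorem A

Put $S=J(P,Q)$. Data processing gives $J(\pi,\ell)\le S$.

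**Step 1: endpoint terms cancel.** By (5), $H(Q|W)=\varepsilon I(\rho)/8$. Comparing with (4) shows that $\rho(U)$ is finite.

A $\rho$-integrable function of $X_0$ alone, or of $X_\varepsilon$ alone, has the same mean under $P$ and $Q$. Since $\log(dP/dW)$ is a sum of such functions, $H(P|W)$ is finite and
$$H(Q|P)=H(Q|W)-H(P|W). \tag{6}$$
By (4), $\log(dP/dQ)$ is a sum of such functions plus $\int_0^\varepsilon U(X_t)\,dt$. Subtract its $Q$-mean from its $P$-mean:
$$S=\int_0^\varepsilon\big(\rho_t(U)-\rho(U)\big)\,dt . \tag{7}$$
The right side is well defined, possibly $+\infty$, because $U$ is bounded below.

**Step 2: split the drift by parity.** For time-dependent vector fields put
$$\langle u,u'\rangle=\int_0^\varepsilon\rho_t(u_t\cdot u'_t)\,dt,\qquad \|u\|^2=\langle u,u\rangle.$$
Call $u$ *even* if $u_{\varepsilon-t}=u_t$, and *odd* if $u_{\varepsilon-t}=-u_t$. Since $\rho_{\varepsilon-t}=\rho_t$, even and odd fields of finite norm are orthogonal.

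By (3), the even part of $b$ is $\frac12\nabla\log\rho_t$. Let $v$ be its odd part. As $\nabla g$ does not depend on time, $v$ is also the odd part of $b+\frac12\nabla g$. So (5) gives
$$2H(P|W)=\|b\|^2=\|v\|^2+\tfrac14\int_0^\varepsilon I(\rho_t)\,dt,\qquad 2H(P|Q)=\|b+\tfrac12\nabla g\|^2\ge\|v\|^2 .$$
The first relation and (6) give $2H(Q|P)=\frac\varepsilon4D-\|v\|^2$. This quantity is nonnegative, and adding it to the second relation bounds $2S$ from below. Thus
$$\|v\|^2\le\frac\varepsilon4D\le2S . \tag{8}$$

**Step 3: test against an odd function.** Let $w(t)=\varepsilon/2-t$ and $F\in C_c^\infty(\mathbb R^d)$. Apply Itô's formula to $w(t)F(X_t)$ under $P$, and take expectations:
$$\int_0^\varepsilon\big(\rho_t(F)-\rho(F)\big)\,dt=\langle b,w\nabla F\rangle+\tfrac12\int_0^\varepsilon w(t)\,\rho_t(\Delta F)\,dt .$$
Since $w$ is odd, the last integral vanishes and $b$ may be replaced by $v$. Hence
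$$\int_0^\varepsilon\big(\rho_t(F)-\rho(F)\big)\,dt\le\|v\|\,\|w\nabla F\| . \tag{9}$$

We extend (9) to $F=U$. Mollification gives it for $F\in C^1_c$. For bounded $F\in C^1$, apply it to $\chi(x/r)F(x)$, where $\chi\in C_c^\infty$, $0\le\chi\le1$ and $\chi(0)=1$. The gradient has norm at most $|\nabla F|+O(1/r)$, so we may let $r\to\infty$. Finally, take $F_m=m\tanh((U-\inf U)/m)$. Then $|\nabla F_m|\le|\nabla U|$ and $F_m\uparrow U-\inf U$, so monotone convergence gives (9) for $U$.

**Step 4: conclude.** If $D=0$, Step 2 gives $H(Q|P)=0$, so $S=0$. If $D>0$ and $G=\infty$, the upper bounds are trivial. Otherwise combine (7), (8), (9) and $\|w\nabla U\|^2\le\varepsilon^3G/4$:
$$\boxed{\ \frac\varepsilon8D\ \le\ S\ \le\ \|v\|\,\|w\nabla U\|\ \le\ \frac{\varepsilon^2}4\sqrt{DG}.\ }$$
This is the Fisher information bound. Since $D\le I(\rho)<\infty$, comparing the two ends gives $D\le4\varepsilon^2G$. Therefore $S\le\frac12\varepsilon^3G$.

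Finally, $\rho_{\varepsilon s}$ is the law of $(1-s)X+sY+\sqrt{\varepsilon s(1-s)}\,Z$, where $(X,Y)\sim\pi$ and $Z$ is an independent standard Gaussian. Under (H2), Minkowski's inequality bounds its $n$-th moment uniformly for $s\in[0,1]$ and $\varepsilon\le1$. So $G=O(1)$. ∎

**Sharpness.** Take $\rho=N(0,1)$, so that $U=x^2/8-1/4$. The bridge has correlation $\frac12(\sqrt{4+\varepsilon^2}-\varepsilon)$ [13], and $\rho_{\varepsilon s}$ has variance $1+s(1-s)(\sqrt{4+\varepsilon^2}-2)$. Hence $D\sim\varepsilon^2/24$, and (7) gives $J(P,Q)\sim\varepsilon^3/192$. The orders in Theorem A are therefore optimal for $D$ and $J(P,Q)$. We do not claim optimality for $J(\pi,\ell)$, which has order $\varepsilon^4$ in this example [1].

## 4. Proof of Theorem B

This section is independent of Section 3 and uses no stochastic calculus. Let $(X,Y)\sim\pi$ and put $\beta=(\mathcal B_\rho-\mathrm{id})/\varepsilon$.

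**Lemma.**

*(a) For every $\xi\in\mathbb R^d$, $E|\xi\cdot(Y-X)|^2\le\varepsilon|\xi|^2$.*

*(b) Suppose $\rho$ is regular, and put $\alpha=\nabla\log\rho-\beta$. Then*
$$E[\alpha(Y)\mid X]=\beta(X),\qquad \rho(|\alpha|^2)+\rho(|\beta|^2)\le I(\rho).$$

A bound on $\rho(|\beta|^2)$ by Fisher information appears in [14].

*Proof.* (a) Complete the square in (2), write $p_\varepsilon=p_{\varepsilon/2}*p_{\varepsilon/2}$, and apply Cauchy–Schwarz:
$$Ee^{\xi\cdot(Y-X)}=e^{\varepsilon|\xi|^2/2}\int a_{\varepsilon/2}(z)\,a_{\varepsilon/2}(z+\varepsilon\xi)\,dz\le e^{\varepsilon|\xi|^2/2}.$$
Here $\int a_{\varepsilon/2}^2=1$, by the identity at $\xi=0$. Since $E(Y-X)=0$, comparing second-order terms at $\xi=0$ proves (a).

(b) Given $X=x$, the density of $Y$ is $p_\varepsilon(y-x)a(y)/a_\varepsilon(x)$. So $\beta=\nabla\log a_\varepsilon$. The function $a=\rho/a_\varepsilon$ is $C^1$, and $\alpha=\nabla\log a$. We have $\beta\in L^2(\rho)$ because $\rho$ has a second moment, and then $\alpha\in L^2(\rho)$ because $I(\rho)<\infty$.

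Since $\int a\,(p_\varepsilon*|\nabla a|)=E|\alpha(Y)|<\infty$, the Laplace transform argument of Section 2 shows that $p_t*|\nabla a|$ is finite everywhere for $0<t\le\varepsilon$. We may therefore integrate by parts to get $p_t*\nabla a=\nabla a_t$. At $t=\varepsilon$, dividing by $a_\varepsilon$ gives the first claim.

For $0<t<\varepsilon$, the identity $p_\varepsilon=p_t*p_{\varepsilon-t}$ now gives
$$\rho(\alpha\cdot\beta)=\iint\nabla a(x)\cdot\nabla a(y)\,p_\varepsilon(y-x)\,dx\,dy=\int\nabla a_t\cdot\nabla a_{\varepsilon-t}\,dz. \tag{10}$$
Fubini's theorem applies because $E[|\alpha(X)||\alpha(Y)|]<\infty$. Taking $t=\varepsilon/2$ shows that $\rho(\alpha\cdot\beta)\ge0$. Expanding $I(\rho)=\rho(|\alpha+\beta|^2)$ gives the second claim. ∎

*Proof of Theorem B.* Fix $\xi\in\mathbb R^d$ and put $f(x)=e^{i\xi\cdot x}$. For $1\le k\le T/\varepsilon$, apply the Lemma to $\rho=\nu_k$. Then $\nu_{k+1}$ is the law of $X-\varepsilon\beta(X)$.

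Integration by parts gives $\nu_k(f(\alpha+\beta))=-i\xi\,\nu_k(f)$. Part (b) and the symmetry of $\pi$ give $\nu_k(f\beta)=E[f(Y)\alpha(X)]$. Together,
$$2\nu_k(f\beta)=-i\xi\,\nu_k(f)+E\big[(f(Y)-f(X))\,\alpha(X)\big].$$
By the Lemma and Cauchy–Schwarz, the last term has norm at most $|\xi|\sqrt\eta$. Apply $|e^{-iu}-1+iu|\le u^2/2$ with $u=\varepsilon\,\xi\cdot\beta(X)$ to obtain
$$\Big|\nu_{k+1}(f)-\big(1-\tfrac\varepsilon2|\xi|^2\big)\nu_k(f)\Big|\le\tfrac\varepsilon2|\xi|^2(\sqrt\eta+\eta). \tag{11}$$

Equal marginals give $-2E[X\cdot(Y-X)]=E|Y-X|^2$. So the second moment $m_k$ of $\nu_k$ satisfies
$$m_{k+1}=m_k+E|Y-X|^2+\varepsilon^2\nu_k(|\beta|^2)\le m_k+\varepsilon(d+\eta). \tag{12}$$
For the first step, part (a) and Jensen's inequality give $\mathbb W_2^2(\nu_1,\nu_0)\le d\varepsilon$.

Now let $\varepsilon\to0$ and $k\varepsilon\to t$, with $k\le T/\varepsilon$. Iterating (11) gives $\nu_k(f)\to e^{-t|\xi|^2/2}\nu_0(f)$. By Lévy's continuity theorem, $\nu_k\to\nu_0*p_t$ weakly. By (12), $\limsup m_k\le m_0+td$, which is the second moment of the limit. So the convergence holds in $\mathbb W_2$. It is uniform because $[0,T]$ is compact and the heat flow is $\mathbb W_2$-continuous. ∎

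## 5. The one-step estimate

The same identities also strengthen the one-step estimate [1, Theorem 2].

**Corollary C.** *Under (H1),*
$$\Big\|\frac{\mathcal B_\rho-\mathrm{id}}\varepsilon-\frac12\nabla\log\rho\Big\|_{L^2(\rho)}^2\le\frac D2\le2\varepsilon^2G .$$

*Proof.* We have the pointwise identities
$$\alpha\cdot\beta=\tfrac14|\nabla\log\rho|^2-|\beta-\tfrac12\nabla\log\rho|^2,\qquad \nabla a_t\cdot\nabla a_{\varepsilon-t}=\big(\tfrac14|\nabla\log\rho_t|^2-|v_t|^2\big)\rho_t .$$
They show that (10) is the known conservation of energy along the entropic interpolation (see [15]). Average (10) over $t$ and use (8):
$$\rho\big(|\beta-\tfrac12\nabla\log\rho|^2\big)=\frac D4+\frac{\|v\|^2}\varepsilon\le\frac D2 .$$
Theorem A gives the remaining inequality. ∎

In [1], a general Euler step $(\mathrm{id}+\varepsilon\nabla\psi)_\#\nu$ is approximated using a surrogate density $\sigma\propto e^{2\theta\psi}$ that satisfies (H1). Couple the two pushforwards through the same $\nu$-distributed point, and apply Corollary C to $\sigma$:
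$$\mathbb W_2\Big(\big(\mathrm{id}+\theta^{-1}(\mathcal B_\sigma-\mathrm{id})\big)_\#\nu,\ (\mathrm{id}+\varepsilon\nabla\psi)_\#\nu\Big)\le\frac{\varepsilon^2}{|\theta|}\sqrt{2\,\|\nu/\sigma\|_\infty\,G(\sigma)} .$$
Under [1, Assumption 2], the quantities $|\theta|^{-1}$, $\|\nu/\sigma\|_\infty$ and $G(\sigma)$ stay bounded as $\varepsilon\to0$, even when $\sigma$ depends on $\varepsilon$. For $G(\sigma)$ this is the moment bound in Step 4. The one-step error is therefore $O(\varepsilon^2)$, improving the $o(\varepsilon)$ of [1, Theorem 2], and semi-log-concavity is not needed.
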